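\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\title[Skew Loops and Quadrics]{Skew Loops and Quadrics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghomi and Solomon showed that \emph{a connected $C^2$ surface in $\R^3$
with a point of positive curvature lies on a quadric exactly when each
of its loops has two parallel tangents}. We give a short proof that
needs only calculus and elementary topology. Blaschke's theorem on
centrally symmetric sections, which the original proof quotes, is
obtained along the way by differentiating the center of a section once.
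\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{skew loops}, the closed space curves on which
no tangent direction occurs twice. Steinhaus conjectured that there are
none. Segre \cite{segre} constructed some, and also found that
ellipsoids and elliptic paraboloids carry no such curve. Ghomi and
Solomon \cite{gs} later turned this obstruction into a characterization
of the positively curved quadrics. Our purpose is to give a simpler,
self-contained proof of their theorem:

\begin{thm}[Ghomi--Solomon]\label{thm:main}
Suppose $F\colon M\to\R^3$ is a $C^2$ immersion of a connected
$2$-manifold, whose Gauss curvature is positive at some point. Then
these two conditions are equivalent:
\begin{enumerate}
\item Some quadric contains $F(M)$.
\item No $C^2$ loop in $F(M)$ is skew.
\end{enumerate}
If they hold and $F$ is complete, then $M$ is simply connected and $F$
is an embedding.
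\end{thm}

The curvature hypothesis cannot be dropped. On the surface $z=x^3$,
which is not quadric, a loop is parallel to the $y$-axis both where $x$
is largest and where $x$ is smallest. A compact surface, on the other
hand, satisfies the hypothesis automatically, so we have:

\begin{cor}
A closed connected $C^2$ surface immersed in $\R^3$ is free of $C^2$
skew loops if and only if it is an ellipsoid.\qed
\end{cor}

The harder implication is $2\Rightarrow1$. In \cite{gs} one builds skew
loops on asymmetric cylinders, moves them to the surface by stretching
and a stability lemma, and concludes that small plane sections are
centrally symmetric. One then quotes a theorem of Blaschke
\cite{blaschke}, which rests on a third-order Taylor expansion and the
characterization of quadrics by the vanishing of the Pick invariant.
Solomon \cite{solomon} found a way around Blaschke's theorem, through a
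longer analysis of two partial differential equations and of surfaces
of revolution. We also pass through symmetric sections, but we need
none of these results, and never take more than two derivatives of the
surface.

Section~\ref{sec:prelim} fixes terminology. In
Section~\ref{sec:absence} we prove $1\Rightarrow2$ by shortening, in
the case of curves, an argument of White, Tabachnikov, and Sha and
Solomon \cite{white,tab,ss}. In Section~\ref{sec:asym} we obtain a skew
loop from any asymmetric section, simply by \emph{bending the cutting
plane} (Proposition~\ref{prop:bend}). In Section~\ref{sec:quadric} we
\emph{tilt the cutting plane} instead. If all sections are symmetric,
the derivative of the center exhibits each one as an orbit of a linear
vector field, and hence as an ellipse (Lemma~\ref{lem:tilt}).
Interpolation at six points then produces the quadric. An appendix
records the origins of the ideas.

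\section{Preliminaries: Convex Quadrics and Caps}\label{sec:prelim}

Manifolds have no boundary. A \emph{loop} is a $C^2$ immersion
$\gamma\colon\R/2\pi\to\R^3$. It is \emph{skew} if $\gamma'(s)$ and
$\gamma'(t)$ are linearly independent whenever $s\neq t$. A
\emph{quadric} is the zero set of a polynomial of degree two. Affine
changes of coordinates respect these notions, and also the sign of the
Gauss curvature. By a \emph{convex quadric} we mean the image, under
such a change, of one of the surfaces
\begin{equation}\label{eq:models}
x^2+y^2+z^2=1,\qquad 2z=x^2+y^2,\qquad z=\sqrt{1+x^2+y^2}.
\end{equation}

\begin{note}\label{note:quadrics}
A convex quadric is a closed subset of $\R^3$, and is a connected,
simply connected, real analytic surface of positive curvature. By the
affine classification, a quadric other than an ellipsoid, elliptic
paraboloid, or two-sheeted hyperboloid is empty, a point, or a union of
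lines, and contains no positively curved piece of surface. So a
connected surface that lies on a quadric, and has a point of positive
curvature, lies on a convex quadric.
\end{note}

An \emph{oval} is a simple closed $C^2$ plane curve of positive
curvature. Each direction is tangent to it at exactly two points, where
the outward normals are opposite; we call these \emph{opposite points}.
An oval is \emph{symmetric} if reflection in some point, its
\emph{center}, preserves it. That reflection exchanges opposite points,
so the center is the midpoint of every opposite pair.

Let $\Delta\subset\R^2$ be a closed disc. Call a $C^2$ function $g$ on
$\Delta$ \emph{admissible} if its Hessian $\nabla^2g$ is positive
definite throughout, $g>0$ on $\partial\Delta$, and $g<0$ somewhere.
Then $\{g=0\}$ is an oval, with outward normal $\nabla g\neq0$.
Admissibility survives $C^2$-small perturbations of $g$.

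A \emph{cap} is the graph $S$ of a $C^2$ function $f$ on a closed disc
$\Delta$ centered at $0$, where $f(0)=0$, $\nabla f(0)=0$, and
$\nabla^2f$ is positive definite throughout. In suitable coordinates,
every point of positive curvature on a $C^2$ surface is the origin of a
cap in that surface. A \emph{section} of $S$ is an oval
$\{f=\ell\}\subset\Delta$, where $\ell$ is an affine function and
$f-\ell$ is admissible. It is the projection of the curve that the
plane $z=\ell$ cuts from $S$.

\section{Absence of Skew Loops on Convex Quadrics}\label{sec:absence}

On the paraboloid and the hyperboloid, the ends of a suitably measured
longest chord have parallel tangents. On the sphere those ends may be
antipodal, and one more step is needed.

\begin{proof}[\textbf{Proof of $1\Rightarrow2$ in Theorem
\ref{thm:main}}]
By Note~\ref{note:quadrics}, it is enough to rule out a skew loop
$\gamma$ on each surface in \eqref{eq:models}. Put
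$A:=\operatorname{diag}(1,1,k)$, where $k=1,0,-1$ respectively. A
normal vector at $p$ is $N(p):=Ap$ if $k=\pm1$, and
$N(p):=Ap-(0,0,1)$ if $k=0$. On the torus $(\R/2\pi)^2$ define
$$
E(s,t):=(p-q)\cdot A(p-q),\qquad p:=\gamma(s),\quad q:=\gamma(t).
$$
Then $E>0$ whenever $p\neq q$, because the paraboloid is a graph and
the hyperboloid is a graph of slope less than $1$. Since
$A(p-q)=N(p)-N(q)$ and $N(p)\cdot\gamma'(s)=N(q)\cdot\gamma'(t)=0$, we
have
$$
\partial_sE=-2N(q)\cdot\gamma'(s),\qquad
\partial_tE=-2N(p)\cdot\gamma'(t).
$$
At a critical point with $E>0$, the independent vectors $\gamma'(s)$
and $\gamma'(t)$ are therefore both orthogonal to $N(p)$ and $N(q)$. So
the distinct points $p,q$ have parallel normals. This never happens on
the paraboloid or the hyperboloid, and the maximum of $E$ gives a
contradiction there.

On the sphere it forces $q=-p$, so $E$ has no critical value in
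$(0,4)$. The set $\{E=4\}$ is the zero set of the map
$(s,t)\mapsto\gamma(s)+\gamma(t)$. By skewness this map is an immersion
near each zero, so the set is finite. Cover it by disjoint open discs,
and choose $b<4$ so that they cover $\{E>b\}$.

As $\gamma$ is an immersion, for small $\delta>0$ the closed curve
$\beta(t):=(t,t+\delta)$ lies in $\{E\geq c\}$ for some $c>0$. On the
compact set $\{c\leq E\leq b\}$ we have $|\nabla E|^2\geq m$ for some
$m>0$. The flow of the $C^1$ field $\nabla E$ raises $E$ at the rate
$|\nabla E|^2$. At time $4/m$ it has therefore carried all of $\beta$
into $\{E>b\}$, and hence into a single disc. This is impossible, since
$\beta$ is not contractible in the torus.
\end{proof}

\section{Asymmetric Sections}\label{sec:asym}

The goal of this section is:

\begin{prop}\label{prop:bend}
A cap with an asymmetric section contains a $C^2$ skew loop.
\end{prop}

We will cut the cap with a slightly bent plane $z=\ell+\eps w$. The
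next lemma supplies $w$.

\begin{lem}\label{lem:w}
For any asymmetric oval $\Gamma$ there is a polynomial $w$ on $\R^2$
such that
\begin{equation}\label{eq:w}
\big(\nabla w(p)-\nabla w(q)\big)\cdot u\neq0
\end{equation}
whenever $p,q$ are opposite points of $\Gamma$ and $u$ is a unit
tangent vector at these points.
\end{lem}

\begin{proof}
Parametrize $\Gamma$ by the angle of its unit tangent
$T(\theta):=(\cos\theta,\sin\theta)$. This gives a $C^1$ diffeomorphism
$\sigma\colon\R/2\pi\to\Gamma$ with $\sigma'=vT$, where $v>0$ is the
radius of curvature. Put $\psi(\theta):=v(\theta)-v(\theta+\pi)$. The
derivative of $\sigma(\theta)+\sigma(\theta+\pi)$ is $\psi T$, so
asymmetry gives $\psi\not\equiv0$. Since
$\psi(\theta+\pi)=-\psi(\theta)$, it follows that
$\int_0^{2\pi}\psi v=\int_0^\pi\psi^2>0$. We may thus choose
$\lambda\in\R$ with $\int_0^{2\pi}(1-\lambda\psi)v=0$, and then
$$
w(\sigma(\theta)):=\int_0^\theta(1-\lambda\psi)\,v
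$$
defines a $C^1$ function on $\Gamma$. Extend it to a $C^1$ function on
$\R^2$. Its derivative along $\Gamma$ with respect to arclength is
$1-\lambda\psi$, so
$$
\big(\nabla w(\sigma(\theta))-\nabla w(\sigma(\theta+\pi))\big)
\cdot T(\theta)
=\big(1-\lambda\psi(\theta)\big)+\big(1+\lambda\psi(\theta)\big)=2.
$$
The left side stays positive when we replace $w$ by a polynomial
sufficiently $C^1$-close to it on a disc containing $\Gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bend}}]
Let $\Gamma=\{g=0\}$ be the asymmetric section, where $g=f-\ell$, and
take $w$ from Lemma~\ref{lem:w}. For small $\eps>0$ the function
$g-\eps w$ is admissible, so $\Gamma_\eps:=\{g=\eps w\}$ is an oval.
The points of the cap above $\Gamma_\eps$ form a $C^2$ loop, which also
lies on the graph of $\ell+\eps w$. If $u$ is a unit tangent to
$\Gamma_\eps$ at $x$, the tangent to this loop above $x$ is therefore
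spanned by
$$
\big(u,\ \nabla\ell\cdot u+\eps\,\nabla w(x)\cdot u\big).
$$
So if the loop is not skew, $\Gamma_\eps$ has opposite points
$p_\eps,q_\eps$, with common unit tangent $u_\eps$, such that
$$
\big(\nabla w(p_\eps)-\nabla w(q_\eps)\big)\cdot u_\eps=0.
$$
Suppose this happens for a sequence $\eps\to0$. Along a subsequence,
$(p_\eps,q_\eps,u_\eps)$ converges to some $(p,q,u)$, with
$p,q\in\Gamma$. The normals $\nabla g-\eps\nabla w$ at $p_\eps,q_\eps$
point in opposite directions, are orthogonal to $u_\eps$, and converge
to the nonzero vectors $\nabla g(p),\nabla g(q)$. Hence $p,q$ are
opposite points of $\Gamma$ with tangent $u$, and they violate
\eqref{eq:w}. The loop is thus skew for all small $\eps>0$.
\end{proof}

\section{Quadricity of Surfaces with Symmetric Sections}
\label{sec:quadric}

Two lemmas take us from symmetric sections to quadrics. Together they
prove the $C^2$ form of Blaschke's theorem.

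\begin{lem}\label{lem:tilt}
If all sections of a cap are symmetric, then all are ellipses.
\end{lem}

\begin{proof}
Fix a section $\Gamma=\{g=0\}$, where $g=f-\ell$. For this proof only,
translate the coordinates of $\R^2$ so that the center of $\Gamma$ is
$0$. For small $a\in\R^2$, the curve $\Gamma_a:=\{x: g(x)=a\cdot x\}$
is again a section. Let $c(a)$ be its center.

Take any $p\in\Gamma$, with outward unit normal $n$ and unit tangent
$u$. By symmetry $\nabla g(\pm p)=\pm r_\pm n$, with $r_\pm>0$. The
points where $\Gamma_a$ is tangent to $u$ are the solutions of the
$C^1$ system
\begin{equation}\label{eq:system}
g(x)=a\cdot x,\qquad \nabla g(x)\cdot u=a\cdot u.
\end{equation}
At $a=0$, $x=\pm p$, its Jacobian with respect to $x$ has rows
$\pm r_\pm n$ and $\nabla^2g(\pm p)\,u$. These are independent, because
$u\cdot\nabla^2g\,u>0$. The implicit function theorem gives $C^1$
solutions $x_\pm(a)$ with $x_\pm(0)=\pm p$. They are opposite points of
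$\Gamma_a$, so
$$
2c(a)=x_+(a)+x_-(a).
$$
In particular $c$ is differentiable at $0$. Its derivative there is a
$2\times2$ matrix $L$ that \emph{does not depend on $p$}.

Now differentiate the first equation of \eqref{eq:system} at $a=0$, in
an arbitrary direction $b$. We get $r_\pm\,n\cdot dx_\pm(b)=b\cdot p$,
and averaging gives $n\cdot Lb=\mu\,b\cdot p$, where
$\mu:=\frac12(1/r_++1/r_-)>0$. That is,
\begin{equation}\label{eq:key}
L^{T}n=\mu\,p.
\end{equation}
The points $p\in\Gamma$ span $\R^2$, so $L^T$ is invertible, and
$(L^T)^{-1}p$ is a nonzero normal to $\Gamma$ at every $p\in\Gamma$.
Let $J$ denote rotation by a right angle. The linear vector field
$x\mapsto J(L^T)^{-1}x$ is then tangent to $\Gamma$ and has no zero on
it, so $\Gamma$ is one of its periodic orbits. A linear system in the
plane with a nonconstant periodic solution has eigenvalues
$\pm i\omega$, and that solution has the form
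$x_0\cos\omega t+x_1\sin\omega t$. Hence $\Gamma$ is an ellipse.
\end{proof}

\begin{lem}\label{lem:six}
If all sections of a cap $S$ are ellipses, then a neighborhood of the
origin in $S$ lies on a quadric.
\end{lem}

\begin{proof}
Choose $\alpha>0$ with $f(x)>\alpha|x|$ on $\partial\Delta$. For
$0<|a|<\alpha$ the function $f(x)-a\cdot x$ is admissible. Its zero set
is thus an ellipse, which passes through $0$ with outward normal $-a$.
Such an ellipse has an equation $q_a(x)=a\cdot x$, where $q_a$ is a
positive definite quadratic form.

Let $\Omega:=\{y\in\R^2:|y|>1/\alpha\}$. The lines contained in
$\Omega$ are exactly the lines $a\cdot y=1$ with $0<|a|<\alpha$, and
they cover $\Omega$. For $y$ on such a line and $z>0$, we have
$a\cdot(zy)=z$, so
$$
(zy,z)\in S\iff q_a(zy)=z\iff q_a(y)=1/z.
$$
Thus, for each $y\in\Omega$, the ray $\{(zy,z):z>0\}$ meets $S$ exactly
once. Call the height of the meeting point $1/G(y)$. We have shown that
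\emph{on each line in $\Omega$, the function $G$ is a polynomial of
degree at most two}.

Take a triangle whose three extended sides lie in $\Omega$. Some
polynomial $P$ of degree at most two agrees with $G$ at the three
vertices and the three midpoints of the sides.\footnote{In barycentric
coordinates write $P=\sum_{i\leq j}c_{ij}\lambda_i\lambda_j$. The
vertices determine the $c_{ii}$, and each midpoint then determines one
remaining coefficient.} Each extended side contains three of these
points, so $P=G$ along it. Any other point $y\in\Omega$ lies on
infinitely many lines in $\Omega$, and all but at most six of them cross
the extended sides in three distinct points. On such a line $P=G$
again, so $P=G$ on all of $\Omega$.

Finally, for small $x\neq0$ the height $z:=f(x)$ satisfies
$0<z<\alpha|x|$. So $x/z\in\Omega$ and $1/z=P(x/z)$, which we rewrite
as
$$
z=z^2P(x/z).
$$
The right side is a nonzero quadratic form in $(x,z)$. This is
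therefore the equation of a quadric, which also contains the origin.
\end{proof}

It remains to spread this local conclusion over $M$.

\begin{proof}[\textbf{Proof of $2\Rightarrow1$ and of the last claim in
Theorem \ref{thm:main}}]
Assume that no $C^2$ loop in $F(M)$ is skew.
Proposition~\ref{prop:bend}, Lemmas~\ref{lem:tilt} and~\ref{lem:six},
and Note~\ref{note:quadrics} show that each point of positive curvature
has a neighborhood that $F$ maps into a convex quadric. Let $\Sigma$ be
one convex quadric obtained in this way, and let $W\neq\emptyset$ be
the interior of $F^{-1}(\Sigma)$.

Suppose $p\in\overline W$. By continuity, $F(p)\in\Sigma$, and the
curvature of $F$ at $p$ equals that of $\Sigma$ at $F(p)$, which is
positive. So $F$ maps an open neighborhood $U$ of $p$ into a convex
quadric $\Sigma'$. The quadratic polynomial defining $\Sigma$ vanishes
on $F(U\cap W)$, a nonempty open subset of $\Sigma'$, and hence by
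analyticity on all of $\Sigma'$. As $\Sigma'$ is connected and meets
$\Sigma$, we get $\Sigma'\subset\Sigma$, and so $p\in W$. Thus $W$ is
open and closed, and $F(M)\subset\Sigma$.

If $F$ is complete, then $F\colon M\to\Sigma$ is a local isometry from
a complete surface, and hence a covering map. Since $\Sigma$ is simply
connected and $M$ is connected, $F$ is a diffeomorphism onto $\Sigma$.
\end{proof}

\appendix
\section{Historical Notes}

\small

The proof of $1\Rightarrow2$ in \cite{gs} uses the regular homotopy
theorems of Whitney and Smale and a Lorentzian connection form. The
function $E$ is due to White \cite{white} for spheres and to
Tabachnikov \cite{tab} for other quadrics; both assumed general
position. Ghomi \cite{ghomi} treated all $C^1$ loops on ellipsoids.
Sha and Solomon \cite{ss} removed general position in every dimension,
by noting that skewness makes the antipodal locus a submanifold and
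then deforming onto it. Section~\ref{sec:absence} follows their idea.
Our only change of substance is to track one closed curve under the
flow, in place of their retraction lemma and Lefschetz duality.

Proposition~\ref{prop:bend} is a case of \cite[Lemma 5.1]{gs}, and the
idea of building a height function from the odd part of the radius of
curvature also comes from that paper. The formula $1-\lambda\psi$
replaces the construction behind its cylinder lemma, and the level
curves $\Gamma_\eps$ replace its stretching and stability arguments.

The closest precedent we know for Lemma~\ref{lem:tilt} is Solomon's
paper \cite{solomon}. He too differentiates the symmetry of tilted
sections, in the more general setting of tubes that need not be convex,
and arrives at partial differential equations for the support function.
Centroids of sections were used to characterize ellipsoids by Meyer and
Reisner \cite{mr}, and linear vector fields tangent to sections are a
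main tool of Ivanov, Mamaev and Nordskova \cite{imn}. We have not seen
Blaschke's theorem derived from \eqref{eq:key} elsewhere. That conic
sections force a convex surface to be quadric is classical; see
\cite{busemann,soltan} for global versions. Lemma~\ref{lem:six} is a
local form of this fact, proved with the standard quadratic
interpolation on a triangle.

\normalsize

\begin{thebibliography}{99}

\bibitem{blaschke}
W.~Blaschke, \emph{\"Uber affine Geometrie XXII: Bestimmung der
Fl\"achen mit zentrischen ebenen Schnitten}, Ber. Verh. S\"achs. Ges.
Wiss. Leipzig \textbf{70} (1918).

\bibitem{busemann}
H.~Busemann, \emph{The Geometry of Geodesics}, Academic Press, New
York, 1955.

\bibitem{ghomi}
M.~Ghomi, \emph{Nonexistence of skew loops on ellipsoids}, Proc. Amer.
Math. Soc. \textbf{133} (2005), 3687--3690.

\bibitem{gs}
M.~Ghomi and B.~Solomon, \emph{Skew loops and quadric surfaces},
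Comment. Math. Helv. \textbf{77} (2002), 767--782.

\bibitem{imn}
S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Banach's isometric
subspace problem in dimension four}, arXiv:2204.00936.

\bibitem{mr}
M.~Meyer and S.~Reisner, \emph{Characterizations of ellipsoids by
section-centroid location}, Geom. Dedicata \textbf{31} (1989),
345--355.

\bibitem{segre}
B.~Segre, \emph{Sulle coppie di tangenti fra loro parallele relative ad
una curva chiusa sghemba}, Hommage au Professeur Lucien Godeaux,
Librairie Universitaire, Louvain, 1968, 141--167.

\bibitem{ss}
J.-P.~Sha and B.~Solomon, \emph{No skew branes on non-degenerate
hyperquadrics}, arXiv:math/0412197.

\bibitem{solomon}
B.~Solomon, \emph{Surfaces with central convex cross-sections},
Comment. Math. Helv. \textbf{87} (2012), 243--270.

\bibitem{soltan}
V.~Soltan, \emph{Convex solids with planar midsurfaces}, Proc. Amer.
Math. Soc. \textbf{136} (2008), 1071--1081.

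\bibitem{tab}
S.~Tabachnikov, \emph{On skew loops, skew branes and quadratic
hypersurfaces}, Moscow Math. J. \textbf{3} (2003), 681--690.

\bibitem{white}
J.~H.~White, \emph{Global properties of immersions into Euclidean
spheres}, Indiana Univ. Math. J. \textbf{20} (1971), 1187--1194.

\end{thebibliography}

\end{document}
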